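\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{Non-resonance and Galois group\\ of the open Heisenberg model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the isotropic spin-$\frac12$ Heisenberg model with uniform couplings and generic boundary fields has non-degenerate energy levels and non-degenerate energy gaps, in every dimension and for arbitrarily large systems. In two or more dimensions we determine the Galois group of the levels: it is the product of the full symmetric groups of the magnon sectors. It follows that the traces over the sectors are the only linear relations among the levels. We also show that every eigenstate at half filling has maximal Schmidt rank. For the open XXX chain a single boundary field removes all degeneracies of levels and gaps, and every eigenstate is a Bethe state with regular roots. The proofs start from the observation that the Heisenberg model on any graph is a system of free fermions modulo two.
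\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The spin-$\frac12$ Heisenberg model is the basic model of a quantum magnet. In one dimension it is integrable, and it remains so when magnetic fields act on the ends of an open chain,
\begin{equation}\label{eq:chain}
 \HH=\sum_{x=1}^{L-1}\vec\sigma_x\cdot\vec\sigma_{x+1}+\xi\,\sigma^3_1+\hat\xi\,\sigma^3_L\,.
\end{equation}
The coordinate Bethe ansatz for this Hamiltonian is due to Alcaraz et al.~\cite{ABBBQ} and its transfer matrix to Sklyanin \cite{Sklyanin}. Frassek and Sz\'ecs\'enyi completed the commuting family by constructing the Baxter Q-operators \cite{FS}. In higher dimensions no exact solution is known.

An elementary question is left open even by the exact solution: can two states have the same energy? Mukhin, Tarasov and Varchenko showed for the closed chain that the commuting family as a whole separates the highest-weight states \cite{MTV}. For the Hamiltonian alone one has to exclude coincidences among exponentially many algebraic functions which are not known explicitly.

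The same question is central to the theory of equilibration. A Hamiltonian satisfies the \emph{$k$-th no-resonance condition} if
\begin{equation}\label{eq:nores}
 E_{\mu_1}+\dots+E_{\mu_k}=E_{\nu_1}+\dots+E_{\nu_k}
\end{equation}
holds only when the two lists of eigenstates agree up to order. For $k=1$ this says that the levels are non-degenerate and for $k=2$ that the gaps are. These conditions have been assumed since von Neumann's ergodic theorem \cite{vN}, see e.g.~\cite{Reimann,LPSW}, and the higher ones underlie Hilbert-space ergodicity \cite{Mark}.

Proving them for a given model is difficult. Results are available when the couplings in the bulk are generic \cite{KLW,LPC}. By polynomiality it is then enough to find one good member of a large family \cite{KLW,HH}, but this gives no information about a model with prescribed couplings. Shiraishi and Tasaki used number theory to prove non-degeneracy for a concrete chain of free fermions \cite{ST}. Free fermions, however, have highly degenerate gaps.

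Algebraic relations among the levels are governed by the Galois group of the characteristic polynomial. For short Heisenberg rings such groups have been computed, and a full symmetric group has been conjectured for the ground-state energy, see \cite{BM} and references therein. Numerical work also suggests that the levels of an ergodic many-body system lie on a single Riemann surface \cite{LP}.

Here we treat the Heisenberg model with its bulk left untouched, so that only the boundary fields are generic. We prove that levels and gaps are non-degenerate in every dimension. In dimension two and higher we determine the Galois group, and with it all resonances. The method is arithmetic. Magnons differ from free fermions by their statistics and by an interaction of strength $2$, and both differences disappear modulo two. This separates the levels. The interaction reappears modulo four, where it separates the gaps and the branch points.

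Section~\ref{sec:model} introduces the model and states the results. Section~\ref{sec:free} contains the reduction to free fermions and the proof of non-degeneracy. We compute the Galois group in Section~\ref{sec:galois} and draw the consequences for levels and eigenstates in Section~\ref{sec:props}. Section~\ref{sec:chain} deals with the chain \eqref{eq:chain}, and Section~\ref{sec:conc} lists what remains open. Algebraic tools and the coordinate Bethe ansatz are collected in two appendices.

\section{The open Heisenberg model}\label{sec:model}

In this section we define the model on a general graph, rewrite it in terms of magnons and formulate the three main results.

Let $\Lambda$ be a finite simple graph with $N$ sites, and write $x\sim y$ for neighbours. Given a subset $B\subseteq\Lambda$ we consider
\begin{equation}\label{eq:H}
 \HH=\sum_{\langle xy\rangle}\vec\sigma_x\cdot\vec\sigma_y+\sum_{b\in B}\xi_b\,\sigma_b^3\,,
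\end{equation}
where the first sum runs over the $N_e$ edges. The main example is the box
\begin{equation}\label{eq:box}
 \Lambda=\{1,\dots,L_1\}\times\dots\times\{1,\dots,L_d\}\,,\qquad L_i\geq2\,,
\end{equation}
with $B$ its boundary, i.e.~the set of sites with $x_i\in\{1,L_i\}$ for some $i$. For $d=1$ this is \eqref{eq:chain}. Real fields $\xi_b$ are called \emph{generic} if they are algebraically independent over $\QQ$. Almost all fields are generic, and they can be arbitrarily weak.

With the magnon numbers $\nn_x=\frac12(1-\sigma_x^3)$ one has $\HH=N_e+\sum_b\xi_b+2\MM$, where
\begin{equation}\label{eq:M}
 \MM=\sum_{\langle xy\rangle}\big(\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^++2\,\nn_x\nn_y\big)+\sum_{x\in\Lambda}v_x\nn_x+\sum_{b\in B}t_b\,\nn_b\,,
\end{equation}
$v_x=-\deg x$ and $t_b=-\xi_b$. It is convenient to allow arbitrary integers $v_x$. When we delete sites from $\Lambda$, the remaining $v_x$ keep their values. The operator $\MM$ preserves the sectors with $m=0,\dots,N$ magnons, which have dimension $\binom Nm$.

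For generic fields we may regard $t=(t_b)_{b\in B}$ as indeterminates. We denote by $G$ the Galois group of the characteristic polynomial of $\MM$ over $\Qb(t)$, where a bar denotes algebraic closure. Equivalently, $G$ is the group of permutations of the levels produced by analytic continuation in the fields.

Finally, we need a notion from combinatorial matrix theory and quantum control \cite{AIM,BG}. Fill the sites of $B$, and whenever a filled site has exactly one unfilled neighbour, fill that neighbour. One says that $B$ \emph{forces} $\Lambda$ if all sites are filled in the end. One end forces a chain, and one face forces a box.

The results are the following.
\begin{itemize}
\item[\textbf{(A)}] \emph{Let $\Lambda$ be any graph and let $B$ force $\Lambda$. For generic fields the $2^N$ levels of $\HH$ are distinct.}

\item[\textbf{(B)}] \emph{Let $\Lambda$ be a box \eqref{eq:box} with $d\geq2$ and at least one side $L_i\geq3$, and let $B$ be its boundary. Then}
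\begin{equation}\label{eq:G}
 G=\prod_{m=0}^N\Sym\left(\tbinom Nm\right)\,,
\end{equation}
\emph{where the $m$-th factor permutes the levels with $m$ magnons. For generic fields the no-resonance condition holds for all $k$ within each sector and for all $k<N$ on the whole spectrum. In particular the gaps are non-degenerate.}

\item[\textbf{(C)}] \emph{Consider the chain \eqref{eq:chain} with $L\geq2$. Assume that $(\xi,\hat\xi)$ is generic, or that $\xi$ is transcendental and $\hat\xi=0$. Then levels and gaps are non-degenerate, and every eigenstate is a Bethe state with regular roots in the sense of \eqref{eq:regular}.}
\end{itemize}

\section{Reduction to free fermions}\label{sec:free}

In this section we prove (A). We first express the levels modulo two through a one-particle problem. We then study this problem at large fields and show that its eigenvalues are linearly independent. Throughout, $\FF$ denotes the algebraic closure of the field $\FF_2$ with two elements.

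\subsection{The Hamiltonian modulo two}\label{sec:mod2}

Let $h$ be the one-magnon block of $\MM$ modulo two. It is the symmetric matrix over $\FF[t]$ with
\begin{equation}
 h_{xy}=1\quad\text{for }x\sim y\,,\qquad h_{xx}=v_x+t_x\,,
\end{equation}
and all other entries zero, where $t_x=0$ for $x\notin B$. We write
\begin{equation}
 F(X)=\det(X-h)=\prod_{i=1}^N(X-\lambda_i)\,,\qquad \lambda_S=\sum_{i\in S}\lambda_i\,,
\end{equation}
for $S\subseteq\{1,\dots,N\}$, and call the $\lambda_i\in\overline{\FF(t)}$ the \emph{modes}.

Identify the state with magnons at $x_1,\dots,x_m$ with the wedge product $e_{x_1}\wedge\dots\wedge e_{x_m}$ of unit vectors, cf.~\cite{Osborne}. In characteristic two this product does not depend on the order of its factors. The interaction in \eqref{eq:M} vanishes, and therefore
\begin{equation}\label{eq:free}
 \MM\,(\psi_1\wedge\dots\wedge\psi_m)\equiv\sum_{j=1}^m\psi_1\wedge\dots\wedge h\psi_j\wedge\dots\wedge\psi_m \pmod 2\,.
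\end{equation}
Bringing $h$ to triangular form, we obtain for the $m$-magnon block
\begin{equation}\label{eq:charpol}
 \det(X-\MM_m)\equiv\prod_{|S|=m}(X-\lambda_S)\pmod 2\,.
\end{equation}
Suppose that the modes are linearly independent over $\FF_2$. Then the $2^N$ sums $\lambda_S$ are distinct. The discriminant of $\det(X-\MM)$ is then non-zero modulo two, and hence a non-zero element of $\mathbb Z[t]$. Thus (A) follows once we know that the modes are independent.

\subsection{Large fields}\label{sec:large}

Let $b\in B$ and set $t_b+v_b=1/\eps$. We apply the block diagonalisation \eqref{eq:block} to $\eps h$, whose leading term is the projector onto $e_b$. This gives
\begin{equation}\label{eq:one}
 h\simeq\big(\eps^{-1}+O(\eps)\big)\oplus\big(h'+O(\eps)\big)\,,
\end{equation}
where $h'$ belongs to the graph $\Lambda\setminus\{b\}$ and $\simeq$ denotes conjugation by a matrix $1+O(\eps)$. Hence exactly one mode, counted with multiplicity, has a pole at $t_b=\infty$. Its spectral projector tends to the projector onto $e_b$, and the other modes tend to those of $h'$. Poles and limits of algebraic functions always refer to some extension of the valuation in question to the algebraic closure.

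Similarly, for two neighbours $b,b'\in B$ we set $t_b+v_b=1/\eps+D$ and $t_{b'}+v_{b'}=1/\eps$. Then
\begin{equation}\label{eq:two}
 h\simeq\left(\eps^{-1}+\begin{pmatrix}D&1\\1&0\end{pmatrix}+O(\eps)\right)\oplus\big(h'+O(\eps)\big)\,,
\end{equation}
where $h'$ now belongs to $\Lambda\setminus\{b,b'\}$.

\subsection{Independence of the modes}\label{sec:indep}

Assume that $B$ forces $\Lambda$. We first show that no mode is constant. Let $\lambda\in\FF$ and $C=\lambda-h|_{t=0}$. A vector in the kernel of $C$ which vanishes on $B$ vanishes everywhere. Indeed, if it vanishes at $x$ and at all neighbours of $x$ except $y$, then row $x$ of $C$ shows that it vanishes at $y$. The columns of $C$ labelled by $\Lambda\setminus B$ are therefore independent. Extend them to a basis of the column space, labelled by $I\supseteq\Lambda\setminus B$. Since $C$ is symmetric, $I$ also labels a basis of the row space, so that $\det C_{II}\neq0$. This minor is the coefficient of $\prod_{b\notin I}t_b$ in $F(\lambda)$. Hence $F(\lambda)\neq0$.

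Now take any mode $\lambda_i$. It is a root of a monic irreducible factor of $F$ in $\FF[t][X]$, and by the above this factor depends on some $t_b$. One of its roots then has a pole at $t_b=\infty$. As the roots are conjugate, we can extend the valuation in such a way that this root is $\lambda_i$. By \eqref{eq:one} all other modes are finite there. Consequently $\lambda_S$ has a pole for every $S$ containing $i$, and we find
\begin{equation}\label{eq:indep}
 \lambda_S\neq0\qquad\text{for all }S\neq\emptyset\,.
\end{equation}
The modes are linearly independent over $\FF_2$, which proves (A).

\section{The Galois group}\label{sec:galois}

In this section we prove \eqref{eq:G}. We show that the Galois group of the modes is $\Sym(N)$ and that it lifts to a subgroup of $G$. For free fermions this would be all of $G$. We then use the interaction to find branch points at which only two levels are exchanged.

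\subsection{Irreducibility}\label{sec:irr}

Suppose that $B$ forces $\Lambda$. The modes are then distinct, and we denote the Galois group of $F$ over $\FF(t)$ by $K(\Lambda)$. We claim that it is transitive if $\Lambda$ is connected.

Let $F=F_1F_2$ with monic factors of positive degree. As $F$ has degree one in each $t_b$, the set $B$ splits into the sets $B^{(1)}$ and $B^{(2)}$ of fields occurring in $F_1$ and $F_2$. Both are non-empty because no mode is constant. For $b\in B^{(1)}$ and $b'\in B^{(2)}$ we obtain
\begin{equation}
 0=\partial_{t_b}F\,\partial_{t_{b'}}F-F\,\partial_{t_b}\partial_{t_{b'}}F=F^2\,\Big(\big[(X-h)^{-1}\big]_{bb'}\Big)^2\,.
\end{equation}
Thus the $h$-invariant spaces $\mathcal V_a$ generated by the $e_b$ with $b\in B^{(a)}$, $a=1,2$, are orthogonal for the standard bilinear form.

We now colour the sites in the order in which they are filled, such that $e_x\in\mathcal V_a$ if $x$ has colour $a$. The sites of $B^{(a)}$ get colour $a$. Sites of different colours are never neighbours, because $h_{xy}=(e_x,he_y)=0$ for them. If a site $x$ of colour $a$ fills $y$, then all its other neighbours have colour $a$. From $he_x\in\mathcal V_a$ we get $e_y\in\mathcal V_a$, and we give $y$ colour $a$. In the end $\Lambda$ is divided into two non-empty parts with no edge between them. This proves the claim.

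\subsection{Permutations of the modes}\label{sec:perm}

Only the following property of the box will be used, so that \eqref{eq:G} holds for every graph which shares it. There are four distinct sites $b_1,\dots,b_4\in B$ such that, with $\Lambda_j=\Lambda\setminus\{b_1,\dots,b_j\}$ and $B_j=B\cap\Lambda_j$,
\begin{itemize}
\item[(i)] $\Lambda_0,\dots,\Lambda_3$ are connected and $B_4$ forces $\Lambda_4$;
\item[(ii)] $b_1\sim b_2$, $b_3\sim b_4$, and $\deg b_1+\deg b_2$ is odd;
\item[(iii)] some site $c\in B_2$ is a neighbour of neither $b_1$ nor $b_2$.
\end{itemize}
Note that $B_j$ then forces $\Lambda_j$ for all $j\leq4$, since the additional sites are filled from the start.

To check this for the box, let $L_1\geq3$ and let $\hat\imath_1,\hat\imath_2$ be the first two lattice unit vectors. We take
\begin{equation}
 b_1=(L_1,\dots,L_d)\,,\quad b_2=b_1-\hat\imath_1\,,\quad b_3=b_1-\hat\imath_2\,,\quad
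 b_4=\begin{cases}b_3-\hat\imath_2&L_2\geq3\\ b_3-\hat\imath_1&L_2=2\end{cases}
\end{equation}
and $c=(1,\dots,1)$. These sites lie on the boundary, and $b_1,b_2$ have degrees $d$ and $d+1$. Each $\Lambda_j$ contains the face $x_1=1$ and is closed under decreasing a coordinate. It is therefore connected, and the face forces it layer by layer.

By Section~\ref{sec:irr} the groups $K(\Lambda_0),\dots,K(\Lambda_3)$ are transitive. We now use the lifting of automorphisms recalled in Appendix~\ref{app:tools}. Applied to \eqref{eq:one} with $b=b_1$, it shows that the stabiliser of one mode in $K(\Lambda_0)$ contains $K(\Lambda_1)$. So $K(\Lambda_0)$ is doubly transitive.

Next consider \eqref{eq:two} for the pair $b_1,b_2$, and let $t'$ be the remaining fields. The $2\times2$ matrix has characteristic polynomial $X^2+DX+1$, which is separable and irreducible over $\overline{\FF(t')}(D)$. Its roots can thus be exchanged while the modes of $h'$, which are distinct, stay fixed. This lifts to a transposition in $K(\Lambda_0)$. A doubly transitive group with a transposition is the symmetric group. The same argument applies to $\Lambda_2$ with the pair $b_3,b_4$, and we conclude that
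\begin{equation}\label{eq:K}
 K(\Lambda)=\Sym(N)\,,\qquad K(\Lambda_2)=\Sym(N-2)\,.
\end{equation}

To return to characteristic zero, choose a valuation of $\overline{\QQ(t)}$ with residue characteristic two for which the $t_b$ are integral and have algebraically independent residues. The residue field of $\Qb(t)$ is then $\FF(t)$. By \eqref{eq:charpol} and \eqref{eq:indep} there is, for each $S$, a unique eigenvalue $M_S$ of $\MM$ with residue $\lambda_S$, and it has $|S|$ magnons. Lifting automorphisms once more, we find for every such valuation that
\begin{equation}\label{eq:sub}
 G\ \text{ contains the permutations }\ M_S\mapsto M_{\pi(S)}\,,\qquad\pi\in K(\Lambda)\,.
\end{equation}

\subsection{A dimer in a large field}\label{sec:dimer}

We now repeat the limit \eqref{eq:two} for the interacting model. Let $t'=(t_b)_{b\in B_2}$ and $\Bbbk=\overline{\FF(t')}$. Let $\OO$ be the ring of Witt vectors of $\Bbbk$, i.e.~the complete discrete valuation ring of characteristic zero with $\OO/2\OO=\Bbbk$ \cite[Ch.~II]{SerreLF}. We lift $t'$ to $\OO$ and set
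\begin{equation}
 t_{b_1}+v_{b_1}=\eps^{-1}+D\,,\qquad t_{b_2}+v_{b_2}=\eps^{-1}\,.
\end{equation}
The fields are algebraically independent modulo two, so this embeds $\QQ(t)$ into the fraction field $\mathcal F$ of $\OO[[D,\eps]]$. Divisibility by $2$ defines a valuation of $\mathcal F$. We extend it to $\overline{\mathcal F}$ and use it for the labels in \eqref{eq:sub}.

The leading term of $\eps\MM$ is $\nn_{b_1}+\nn_{b_2}$. Over $\OO[[D,\eps]]$, formula \eqref{eq:block} separates the states on which this number is odd from those on which it is even. The odd block has the form $1+\eps\ZZ$ with
\begin{equation}\label{eq:Z}
 \ZZ\big|_{\eps=0}=\begin{pmatrix}\MM'+2\WW_1+D&1\\1&\MM'+2\WW_2\end{pmatrix}\,,\qquad
 \WW_a=\sum_{y\in\Lambda_2,\ y\sim b_a}\nn_y\,.
\end{equation}
Here $\MM'$ is the operator \eqref{eq:M} for $\Lambda_2$. We denote its one-particle matrix by $h'$ and its modes by $\lambda'_i$. Since the sums $\lambda'_S$ are distinct, Hensel's lemma gives a unique factorisation into monic quadratics over $\OO[[D,\eps]]$,
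\begin{equation}\label{eq:quad}
 \det(X-\ZZ)=\prod_{S\subseteq\{1,\dots,N-2\}}P_S(X)\,,\qquad P_S\equiv(X+1+\lambda'_S)^2\mod(2,D,\eps)\,.
\end{equation}

Let us identify the labels of the roots. By \eqref{eq:two} we can number the modes such that $\lambda_1,\dots,\lambda_{N-2}$ lie in $\Bbbk[[D,\eps]]$ and have constant terms $\lambda'_1,\dots,\lambda'_{N-2}$. Then $\lambda_{N-1}-\eps^{-1}$ and $\lambda_N-\eps^{-1}$ are the roots of a monic quadratic $P$ over $\Bbbk[[D,\eps]]$ with $P\equiv(X+1)^2$ modulo $(D,\eps)$. As $2/\eps=0$, the sum $\lambda_{N-1}+\lambda_N$ lies in $\Bbbk[[D,\eps]]$ as well. So $\lambda_T-\eps^{-1}$ is integral over this ring only if $T$ contains exactly one of $N-1$ and $N$. It follows that $\det(X-\ZZ)\equiv\prod_SP(X-\lambda_S)$ modulo two, and by uniqueness $P_S(X)\equiv P(X-\lambda_S)$. Thus
\begin{equation}\label{eq:labels}
 \text{the roots of $P_S$ are }\quad M_{S\cup\{N-1\}}-\eps^{-1}\quad\text{and}\quad M_{S\cup\{N\}}-\eps^{-1}\,.
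\end{equation}

\subsection{Separating the branch points}\label{sec:branch}

Let $\Delta_S(D,\eps)$ be the discriminant of $P_S$. Without the terms $\WW_a$ in \eqref{eq:Z} we would have $\Delta_S(D,0)=D^2+4$ for every $S$, and all pairs of levels would branch together. We show that the interaction moves these branch points apart.

The operator $\MM'$ is diagonalisable over $\OO$, as its eigenvalues are distinct modulo two. Let $w_S\in\OO$ be the diagonal entries of $\WW_1-\WW_2$ in its eigenbasis. We apply \eqref{eq:block} to \eqref{eq:Z} over $\OO[[D]]$, now with $2$ as the small parameter. The result is a sum of $2\times2$ blocks with characteristic polynomials $P_S|_{\eps=0}$, and we read off
\begin{equation}\label{eq:disc}
 \Delta_S(D,0)=(D+2w_S+4f_S)^2+4\,(1+4g_S)\,,\qquad f_S,g_S\in\OO[[D]]\,.
\end{equation}
This series equals $D^2$ modulo two. By the Weierstrass preparation theorem it has a zero $D_0$ in the maximal ideal of a finite extension of $\OO$. At any such zero the number $\rho=\frac12D_0+w_S+2f_S(D_0)$ satisfies $\rho^2=-1-4g_S(D_0)$, so that it is a unit with residue $1$. Therefore
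\begin{equation}\label{eq:zero}
 \partial_D\Delta_S(D_0,0)=4\rho\,(1+4f_S')+16g_S'\neq0\,,\qquad \tfrac12D_0\equiv1+w_S\,,
\end{equation}
where the congruence is modulo the maximal ideal. The zero is simple, and it determines the residue of $w_S$.

It remains to see that these residues are distinct. Let $u$ be the diagonal matrix on $\Lambda_2$ with $u_{yy}=1$ if $y$ is a neighbour of exactly one of $b_1,b_2$, and $u_{yy}=0$ otherwise. Modulo two, $\WW_1-\WW_2$ acts as in \eqref{eq:free} with $u$ in place of $h$, and the eigenvectors of $\MM'$ are wedge products of those of $h'$. Hence
\begin{equation}
 w_S\equiv\sum_{i\in S}\omega_i\pmod2\,,\qquad\omega_i=\tr(\Pi_iu)\,,
\end{equation}
where $\Pi_i$ are the spectral projectors of $h'$. Condition (ii) gives $\sum_i\omega_i=\tr u=1$.

Suppose that $\sum_{i\in T}\omega_i=0$ for a non-empty set $T$, which must then be a proper subset. The group $K(\Lambda_2)=\Sym(N-2)$ permutes the $\omega_i$. Exchanging $i\in T$ with $j\notin T$ yields $\omega_i=\omega_j$, so all $\omega_i$ agree. As their sum is $1$, they all equal $1$. On the other hand, at $t_c=\infty$ one of the $\Pi_i$ tends to the projector onto $e_c$, cf.~\eqref{eq:one}. The corresponding $\omega_i$ tends to $u_{cc}$, which vanishes by (iii). This is a contradiction.

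The $\omega_i$ are thus linearly independent over $\FF_2$, and the $w_S$ are distinct modulo two. Together with \eqref{eq:zero} this shows that for each $S$ there is a point $D_0$ such that
\begin{equation}\label{eq:isolated}
 \Delta_S(D,0)\ \text{ has a simple zero at }D_0\,,\qquad\Delta_{S'}(D_0,0)\neq0\ \text{ for all }S'\neq S\,.
\end{equation}

\subsection{Transpositions}

Fix $S$ and $D_0$ as in \eqref{eq:isolated}, and let $\Omega$ be the algebraic closure of the fraction field of $\OO$. Taylor expansion at $D_0$ embeds $\mathcal F$ into the field
\begin{equation}
 \mathcal F_1=\Omega((D-D_0))((\eps))\,,
\end{equation}
which contains $\Qb(t)$. We determine which eigenvalues of $\MM$ lie in $\mathcal F_1$.

For $S'\neq S$ the discriminant $\Delta_{S'}$ is a power series with non-zero constant term. It is a square, so the roots of $P_{S'}$ lie in $\mathcal F_1$. The discriminant $\Delta_S$ is not a square, because its coefficient of $\eps^0$ has a simple zero.

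For the remaining levels we apply \eqref{eq:block} to $\eps\MM$ over $\Omega((D-D_0))[[\eps]]$. The residue characteristic is now zero, so the values $0,1,2$ of $\nn_{b_1}+\nn_{b_2}$ are all separated. The value $1$ accounts for the roots of \eqref{eq:quad}. The values $0$ and $2$ give the blocks
\begin{equation}
 \MM'+O(\eps)\,,\qquad 2\eps^{-1}+D+2+\big(\MM'+2\WW_1+2\WW_2\big)+O(\eps)
\end{equation}
of $\MM$. Both $\MM'$ and $\MM'+2\WW_1+2\WW_2$ have distinct eigenvalues in $\OO$, since they agree modulo two. By Hensel's lemma all eigenvalues of these two blocks lie in $\mathcal F_1$.

The splitting field of $\det(X-\MM)$ over $\mathcal F_1$ is therefore $\mathcal F_1(\sqrt{\Delta_S})$. Its non-trivial automorphism exchanges the two levels in \eqref{eq:labels} and fixes all others. Thus $G$ contains the transposition of $M_{S\cup\{N-1\}}$ and $M_{S\cup\{N\}}$ for every $S$. Conjugating with \eqref{eq:sub} and using \eqref{eq:K}, we obtain the transposition of any two levels whose labels differ by the replacement of one element. Any two sets of equal size are linked by such replacements. These transpositions therefore generate the right-hand side of \eqref{eq:G}. Since $G$ preserves the sectors, \eqref{eq:G} is proved.

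\section{Properties of the levels and eigenstates}\label{sec:props}

In this section $\Lambda$ and $B$ are as in (B) and the fields are generic. We first complete the proof of (B) and then turn to the eigenstates and to the dynamics.

\subsection{Resonances}

Suppose that a combination $\sum_\mu c_\mu E_\mu$ of the levels with $c_\mu\in\Qb$ lies in $\Qb(\xi)$. Applying the transposition of two levels $\mu,\nu$ of the same sector gives $(c_\mu-c_\nu)(E_\mu-E_\nu)=0$. Conversely, the trace over a sector lies in $\QQ[\xi]$. We find
\begin{equation}\label{eq:relations}
 \sum_\mu c_\mu E_\mu\in\Qb(\xi)\quad\Longleftrightarrow\quad c_\mu\text{ is constant on each magnon sector}\,.
\end{equation}

A resonance \eqref{eq:nores} yields integers $c_\mu$ with $\sum c_\mu E_\mu=0$ and $\sum c_\mu=0$. If only one sector is involved, \eqref{eq:relations} forces all $c_\mu$ to vanish, whatever the value of $k$. In general, a sector with $0<m<N$ has at least $N$ levels and cannot contribute when $k<N$. Only the two fully polarised states remain, and their energies differ by (A). As $N\geq6$, the case $k=2$ is included. This completes the proof of (B).

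Transcendental fields are not essential here. By Hilbert's irreducibility theorem \cite[Ch.~3]{SerreGT}, the rational fields for which the levels are distinct and have Galois group \eqref{eq:G} over $\QQ$ are dense in $\mathbb R^B$. The argument above gives the same no-resonance conditions for them.

\subsection{Overlaps and entanglement}

Let $\phi$ be a non-zero $m$-magnon vector with components in $\Qb$, for instance a N\'eel state or a product of singlets. If $\phi$ were orthogonal to one eigenstate of its sector, then by \eqref{eq:G} it would be orthogonal to all of them. Hence $\phi$ has non-zero overlap with every eigenstate of the sector.

Next we show that every eigenstate $\Psi$ with $m$ magnons has reduced density matrices of full rank,
\begin{equation}\label{eq:rank}
 \operatorname{rank}\,\tr_{\Lambda\setminus A}|\Psi\rangle\langle\Psi|=2^{|A|}\qquad\text{for all }A\subseteq\Lambda\text{ with }|A|\leq\min(m,N-m)\,.
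\end{equation}
Let $\Psi$ have eigenvalue $M_S$. We take its components in $\overline{\QQ(t)}$ and scale them such that they are integral for the valuation of Section~\ref{sec:perm} and one of them is a unit. The residue of $\Psi$ is then a non-zero multiple of $\bigwedge_{i\in S}\psi_i$, where $\psi_i$ are the eigenvectors of $h$. The Schmidt rank can only drop under reduction, so it suffices to consider this wedge product.

For every set of rows the invertible matrix $(\psi_i(x))$ has a non-zero minor on these rows. By \eqref{eq:K} its columns can be permuted arbitrarily by Galois conjugation, so all its minors are non-zero. This step is taken from \cite{Emmrich}. The span of the $\psi_i$ with $i\in S$ therefore projects onto the coordinates in $A$, and injectively to those in $\Lambda\setminus A$. It has a basis consisting of vectors $e_x+u_x$ with $x\in A$ and $u'_1,\dots,u'_{m-|A|}$, where the $u_x$ and $u'_j$ are supported outside $A$ and are linearly independent. The wedge product of this basis is
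\begin{equation}
 \sum_{T\subseteq A}\Big(\bigwedge_{x\in T}e_x\Big)\otimes\Big(\bigwedge_{x\in A\setminus T}u_x\wedge\bigwedge_ju'_j\Big)\,.
\end{equation}
The second factors are linearly independent, which proves \eqref{eq:rank}.

For example, cut a cube of even side $L\geq4$ into two halves, which are joined by $L^{d-1}$ edges. An exact tensor-network representation on this lattice of any eigenstate with $m=N/2$ needs bond dimension at least $2^{L/2}$. In this sense the half-filled sector contains no exact many-body scars.

\subsection{Equilibration}

For a Hamiltonian with non-degenerate gaps and eigenstates $\Psi_\mu$, the long-time variance of the expectation value of an observable $\mathbf A$ in the evolving state $\phi$ is at most $\|\mathbf A\|^2\sum_\mu|\langle\Psi_\mu|\phi\rangle|^4$. If $\phi$ is a product of independent, uniformly distributed spin states, the mean of the last sum is at most $(2/3)^N$. Proofs of both facts are given in \cite{HH}. By (B) their hypothesis is satisfied, and we obtain
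\begin{equation}
 \mathbb E_\phi\,\operatorname{Var}_{\tau}\langle\phi|e^{i\tau\HH}\mathbf Ae^{-i\tau\HH}|\phi\rangle\leq\|\mathbf A\|^2\left(\tfrac23\right)^N\,.
\end{equation}
Typical product states of the Heisenberg model thus equilibrate exponentially well. By (C) the same bound holds for the chain.

\section{From free fermions to Bethe roots}\label{sec:chain}

In this section we prove (C). The chain has too few fields for the argument of Section~\ref{sec:galois}, and we use its integrability instead. We lift the free-fermion states to solutions of the Bethe equations and compute their energies modulo four. We take $B=\{1,L\}$ in the first case of (C) and $B=\{1\}$ in the second. In both cases $B$ forces the chain, so Sections~\ref{sec:free} and \ref{sec:irr} apply.

\subsection{Lifting the Bethe roots}

Set $\alpha=1-\xi$, $\beta=1-\hat\xi$ and
\begin{equation}\label{eq:eC}
 e(y)=y+y^{-1}-2\,,\qquad C(y,y')=e(y)+e(y')-\frac{2e(y)}{y'}\,.
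\end{equation}
The Bethe equations for $y_1,\dots,y_m$ read
\begin{equation}\label{eq:bethe}
 y_j^{2L}(y_j-\alpha)(y_j-\beta)\prod_{l\neq j}C(y_l,y_j)=(1-\alpha y_j)(1-\beta y_j)\prod_{l\neq j}C(y_l,y_j^{-1})\,.
\end{equation}
With $y_j=(z_j+1)/z_j$, $p=1/\xi$ and $q=1/\hat\xi$ they become the equations for the roots of $Q_+$ in \cite{FS}. For any solution the wave function \eqref{eq:wave} satisfies $\MM\psi=\sum_je(y_j)\,\psi$, see Appendix~\ref{app:bethe}. We call a solution \emph{regular} if
\begin{equation}\label{eq:regular}
 y_j\neq0,\pm1\,,\qquad e(y_j)\neq e(y_l)\,,\qquad C(y_l,y_j^{\pm1})\neq0\qquad(j\neq l)\,.
\end{equation}
This excludes infinite, singular and repeated roots $z_j$ as well as exact strings.

For one magnon, \eqref{eq:bethe} is the vanishing of
\begin{equation}\label{eq:f}
 f(y)=y^{2L}(y-\alpha)(y-\beta)-(1-\alpha y)(1-\beta y)=y^L(y^2-1)\det\big(e(y)-\MM_1\big)\,,
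\end{equation}
where the second form follows from the three-term recursion for the determinant. Choose $\eta_i$ with $\eta_i+\eta_i^{-1}=\lambda_i$. The modes are distinct and non-zero by \eqref{eq:indep}. So the $\eta_i^{\pm1}$ differ from $1$ and are simple roots of $f$ modulo two.

Modulo two the Bethe equations decouple and become
\begin{equation}
 f(y_j)\prod_{l\neq j}\big(e(y_j)+e(y_l)\big)=0\,.
\end{equation}
For each $S\subseteq\{1,\dots,L\}$ they are solved by $(\eta_j)_{j\in S}$, and the Jacobian at this point is diagonal and invertible. Let $\OO$ now denote the Witt ring of $\overline{\FF(t)}$, with the fields lifted to it. By Hensel's lemma there is a unique solution $(y_j)_{j\in S}$ in $\OO$ with $y_j\equiv\eta_j$. It is regular, because \eqref{eq:regular} already holds modulo two. Its wave function reduces to a Slater determinant,
\begin{equation}
 \psi\equiv\prod_{j<l}(\lambda_j+\lambda_l)\,\det\big(\varphi_j(x_i)\big)\,,\qquad
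 \varphi_j(x)=(1+\alpha\eta_j^{-1})\,\eta_j^x+(1+\alpha\eta_j)\,\eta_j^{-x}\,.
\end{equation}
We have $\varphi_j(1)=\lambda_j\neq0$, so the $\varphi_j$ are eigenvectors of $h$ with distinct eigenvalues. Hence $\psi\neq0$, and it is an eigenvector with eigenvalue $M_S=\sum_{j\in S}e(y_j)\equiv\lambda_S$.

These $2^L$ eigenvalues are distinct. As the Jacobian is invertible, the roots $y_j$ are algebraic over $\QQ(t)$ and can be embedded into $\mathbb C$ compatibly with the values of the fields. Thus the Bethe states with regular roots form an eigenbasis.

\subsection{The energies modulo four}

We have $f(\alpha)\equiv(1+\alpha^2)(1+\alpha\beta)\not\equiv0$, so that $\eta_j\neq\alpha^{\pm1}$. In the same way $\eta_j\neq\beta^{\pm1}$ for generic $\beta$, and for $\beta=1$ this is already known. We may therefore divide \eqref{eq:bethe} by its factors and obtain
\begin{equation}\label{eq:Phi}
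 \Phi(y_j)\equiv1+2\sum_{l\neq j}\frac{\lambda_j\lambda_l}{\lambda_j+\lambda_l}\pmod4\,,\qquad
 \Phi(y)=\frac{y^{2L}(y-\alpha)(y-\beta)}{(1-\alpha y)(1-\beta y)}\,.
\end{equation}
Put $a=\alpha+\alpha^{-1}$, $\hat a=\beta+\beta^{-1}$ and $\gamma=a+\hat a$. In characteristic two, with $\lambda=y+y^{-1}$, one finds
\begin{equation}
 y\,e'(y)=\lambda\,,\qquad \frac{y\,\Phi'(y)}{\Phi(y)}=\frac{a}{\lambda+a}+\frac{\hat a}{\lambda+\hat a}=\frac{\gamma\lambda}{(\lambda+a)(\lambda+\hat a)}\,.
\end{equation}
Expanding \eqref{eq:Phi} around the one-magnon solution, for which $\Phi=1$, gives
\begin{equation}
 e(y_j)\equiv M_{\{j\}}+2\,\frac{(\lambda_j+a)(\lambda_j+\hat a)}{\gamma}\sum_{l\neq j}\frac{\lambda_j\lambda_l}{\lambda_j+\lambda_l}\pmod4\,.
\end{equation}
In the sum over $j\in S$ the denominators $\lambda_j+\lambda_l$ cancel. We arrive at
\begin{equation}\label{eq:mod4}
 M_S\equiv\sum_{j\in S}M_{\{j\}}+2\sum_{\substack{j,l\in S\\ j<l}}V_{jl}\pmod4\,,\qquad
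 V_{jl}=\frac{\lambda_j\lambda_l\,(\lambda_j+\lambda_l+\gamma)}{\gamma}\,.
\end{equation}

All $V_{jl}$ are finite at $\alpha=\infty$. Indeed, $\gamma=\alpha+O(1)$ there, and by \eqref{eq:one} the only divergent mode is $\lambda_j=\alpha+O(1)$. For this mode both $\lambda_j/\gamma$ and $\lambda_j+\gamma$ are finite.

\subsection{Non-degeneracy of the gaps}

Suppose that $M_{S_1}+M_{S_4}=M_{S_2}+M_{S_3}$, and let $s_1,\dots,s_4$ be the indicator functions of the four sets. Reducing modulo two and using \eqref{eq:indep} we get $s_1+s_4-s_2-s_3=2r$, where $r$ takes values in $\{0,\pm1\}$. Then \eqref{eq:mod4} implies, in characteristic two,
\begin{equation}\label{eq:second}
 \sum_jr(j)\,\lambda_j+\sum_{j<l}c_{jl}V_{jl}=0\,,\qquad c_{jl}=\sum_{i=1}^4s_i(j)\,s_i(l)\,.
\end{equation}
The second sum is finite at $\alpha=\infty$. By Section~\ref{sec:irr} any prescribed mode can be made the divergent one. Hence $r=0$.

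It follows that the symmetric differences $U=S_1\triangle S_2$ and $U'=S_1\triangle S_3$ are disjoint and that $S_4=S_1\triangle U\triangle U'$. Consequently $c_{jl}$ is odd exactly when one index lies in $U$ and the other in $U'$. Since squaring is additive in characteristic two, \eqref{eq:second} factorises,
\begin{equation}
 0=\gamma\sum_{j\in U}\sum_{l\in U'}V_{jl}=\lambda_U\,\lambda_{U'}\,(\lambda_U+\lambda_{U'}+\gamma)\,.
\end{equation}
The last factor does not vanish, because $\gamma$ has a pole at $\alpha=0$ whereas the modes are finite there. By \eqref{eq:indep} either $U$ or $U'$ is empty. In the first case $S_1=S_2$ and $S_4=S_3$, and in the second $S_1=S_3$ and $S_4=S_2$. This completes the proof of (C).

\subsection{Further consequences}

The gaps are degenerate exactly on the zero set of a polynomial in the fields, cf.~\cite{HH}. For the chain with a free end, (C) therefore leaves only finitely many exceptional values of $\xi$ at each length.

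Frassek and Sz\'ecs\'enyi proved that their operators $\mathbf Q_\pm(z)$ commute with the transfer matrix, and hence with $\HH$ \cite{FS}. For generic $\xi,\hat\xi$ we conclude that the transfer matrix and both Q-operators are polynomials in $\HH$. The energy alone thus determines the Q-functions of a state.

The method also gives examples without any generic parameter. For $\xi=1$ and $\hat\xi=0$ we have $f\equiv(y+1)(y^{2L+1}+1)$. The modes are then $\zeta^j+\zeta^{-j}$ with $j=1,\dots,L$, where $\zeta\in\FF$ has order $2L+1$. If $2L+1$ is a prime with primitive root $2$, the powers $\zeta,\dots,\zeta^{2L}$ are linearly independent over $\FF_2$, and so are the modes. By \eqref{eq:charpol} all $2^L$ levels are distinct.

\section{Summary and outlook}\label{sec:conc}

We have shown that generic boundary fields remove all degeneracies of levels and gaps from the uniform isotropic Heisenberg model. Modulo two the model is free on every graph, and the poles at infinite field make the one-particle energies independent. Modulo four the interaction separates the branch points of the levels. In dimension $d\geq2$ this yields the largest Galois group compatible with conservation of the magnon number. For the chain the same two steps produce all Bethe states and separate the gaps.

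We have not determined the Galois group of the chain \eqref{eq:chain}, nor its resonances of order $k\geq3$. Conditions (i)--(iii) do hold for a chain with $L\geq5$ and fields on the first site and the last four, but these fields are not of the integrable form \eqref{eq:chain}. It is natural to expect \eqref{eq:G} for two boundary fields as well. The boxes with all sides equal to two are covered by (A) but not by (B).

Our results are qualitative. They give no useful lower bound on the level spacing and hence no equilibration time, and the maximal Schmidt rank does not bound the entanglement entropy from below.

The model without any field also remains open. For the chain with free ends \eqref{eq:f} gives $f\equiv(y+1)^2(y^L+1)^2$, so that the modes coincide in pairs. Deciding whether $SU(2)$ explains all degeneracies would require degenerate perturbation theory in powers of two. It would also be worthwhile to find an analogue of the reduction for higher spin or higher rank.

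\appendix

\section{Algebraic tools}\label{app:tools}

In this appendix we state the two general facts used in the main text.

\subsection{Lifting of automorphisms}

Let $\mathcal K$ be a field with a valuation, extended to $\overline{\mathcal K}$, and let $\kappa$ be the residue field of $\mathcal K$. The residue field of $\overline{\mathcal K}$ is an algebraic closure $\overline\kappa$. Every automorphism of $\overline\kappa$ over $\kappa$ is induced by an automorphism of $\overline{\mathcal K}$ over $\mathcal K$ which preserves the valuation \cite[Ch.~V, \S2, no.~3]{Bourbaki}. In particular, suppose that the roots of a polynomial over $\mathcal K$ can be told apart by their residues, possibly after subtracting elements of $\mathcal K$. Then every Galois permutation of these residues is a Galois permutation of the roots. This is the principle behind Dedekind's method of computing Galois groups by reduction modulo a prime.

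\subsection{Block diagonalisation}

Let $R$ be a complete Noetherian local ring and let $\delta$ lie in its maximal ideal. Let $A=\bigoplus_iA_i$ be a block-diagonal matrix over $R$ such that the residues of different blocks have no common eigenvalue. Then for every matrix $Y$ over $R$
\begin{equation}\label{eq:block}
 A+\delta Y\simeq\bigoplus_i\big(A_i+\delta\,Y_{ii}+O(\delta^2)\big)\,,
\end{equation}
where $\simeq$ is conjugation by a matrix $1+O(\delta)$ over $R$.

To prove this, note that the map $Z\mapsto[A,Z]$ on block off-diagonal matrices is invertible over the residue field, and hence over $R$. Suppose that the off-diagonal part has been reduced to $\delta^nY'$ with $n\geq1$, and solve $[A,Z]=-Y'$. Conjugation by $1+\delta^nZ$ leaves an off-diagonal part $O(\delta^{n+1})$ and changes the diagonal blocks by $O(\delta^{n+1})$. The iteration converges because $R$ is complete.

\section{The coordinate Bethe ansatz}\label{app:bethe}

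In this appendix we verify the wave function of \cite{ABBBQ} in the normalisation of Section~\ref{sec:chain}. It reads
\begin{equation}\label{eq:wave}
 \psi(x_1,\dots,x_m)=\sum_w\operatorname{sgn}(w)\;w\Big[\mathcal A\prod_jy_j^{x_j}\Big]\,,\qquad
 \mathcal A=\prod_j\Big(1-\frac\alpha{y_j}\Big)\prod_{j<l}C(y_j,y_l)\,.
\end{equation}
Here $w$ runs over the group generated by the permutations of the $y_j$ and the inversions $y_j\mapsto y_j^{-1}$. Transpositions and single inversions have sign $-1$.

On $\mathbb Z^m$ the function $\psi$ is an eigenfunction of the lattice Laplacian with eigenvalue $\sum_je(y_j)$. For $1\leq x_1<\dots<x_m\leq L$ this equation becomes the eigenvalue equation of $\MM$ provided that
\begin{gather}
 \psi(\dots,x,x,\dots)+\psi(\dots,x+1,x+1,\dots)=2\,\psi(\dots,x,x+1,\dots)\,,\label{eq:meet}\\
 \psi(0,\dots)=\alpha\,\psi(1,\dots)\,,\qquad\psi(\dots,L+1)=\beta\,\psi(\dots,L)\,.\label{eq:ends}
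\end{gather}
The function in \eqref{eq:eC} factorises as
\begin{equation}
 C(y,y')=\frac{(1+yy'-2y)(y+y'-2)}{yy'}\,.
\end{equation}
Hence $\mathcal A\,(1+y_jy_{j+1}-2y_{j+1})$ is symmetric in $y_j$ and $y_{j+1}$, and the terms in \eqref{eq:meet} cancel in pairs. Since $C(y,y')$ is invariant under $y\mapsto y^{-1}$, the product $\mathcal A\,(1-\alpha y_1)$ is invariant under $y_1\mapsto y_1^{-1}$. This gives the first condition in \eqref{eq:ends}. The second holds if, for every arrangement of the roots, $\mathcal A\,y_m^L(y_m-\beta)$ keeps its value when $y_m$ is inverted. This is guaranteed by the Bethe equations \eqref{eq:bethe}.

\end{document}
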